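\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cS}{\mathcal{S}}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{exm}[thm]{Example}

\title{Minimizing Quadratics Over Few Quadrics:\\
Exact KKT Relaxations and the Two-Trust-Region Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the Karush--Kuhn--Tucker (KKT) sum of squares relaxations of Nie, Demmel and Powers for minimizing a quadratic function on $\R^n$ subject to $m$ quadratic constraints, one of which defines an ellipsoid. For constraints in general position we prove that the relaxation of degree $6m+3$ is exact, whatever the value of $n$. When $m\le 2$, a case that includes the two-trust-region problem, this holds for every objective. For larger $m$ it holds for every objective whose Hessian avoids a hypersurface. For fixed $m$ these exact semidefinite programs have polynomial size. We then prove that the KKT equations cannot be replaced by constraints that are independent of the objective. If $n\ge5$ and $\cF$ is the intersection of two general ellipsoids whose boundaries meet, then the convex hull of $\{(x,xx^T):x\in\cF\}$ is not a projection of any spectrahedron. Thus the two-trust-region problem has no exact semidefinite relaxation of the usual kind, of any size.
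\end{abstract}

\section{Introduction}

The subject of this paper is the quadratically constrained quadratic program
\begin{align}
f^*=\min\quad & f(x) \label{p1}\\
\text{s.t.}\quad & c_j(x)=0,\quad j\in E, \label{p2}\\
& c_j(x)\ge0,\quad j\in\{1,\dots,m\}\setminus E, \label{p3}
\end{align}
where $x\in\R^n$ and $f,c_1,\dots,c_m$ have degree at most two. Their quadratic parts are $x^TA_0x,\ x^TA_1x,\dots,x^TA_mx$, with each $A_j$ symmetric. We write $\cF$ for the feasible set and assume that it is nonempty. Minimization over one ellipsoid is the trust-region problem. Minimization over the intersection of two ellipsoids is the \emph{two-trust-region problem}, introduced by Celis, Dennis and Tapia \cite{CDT}.

Problem \eqref{p1}--\eqref{p3} is NP-hard in general. For fixed $m$ it can be solved in polynomial time by algebraic methods \cite{Bar,GP,Bie}; see also \cite{SNTI}. Semidefinite programming has not kept up with these methods. One ellipsoid admits an exact semidefinite relaxation \cite{SZ}, and so do two Euclidean balls \cite{KOY}. For two ellipsoids, several families of valid inequalities have been found \cite{BA,YB,Ans}, but none is known to close the gap. To our knowledge it has been open whether any semidefinite relaxation does so. Lasserre's hierarchy \cite{Las} converges finitely for generic data \cite{Nie14}, but that theorem does not bound the degree, and finite convergence is NP-hard to decide \cite{Var}.

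Nie, Demmel and Powers \cite{NDP}, extending \cite{NDS}, proposed to strengthen sum of squares (SOS) relaxations by the KKT equations. Their aim was to make global optimization more efficient. Their finite convergence theorem, and the later ones of Nie \cite{Nie13,Nie19}, give no degree bound independent of $n$. We show that for \eqref{p1}--\eqref{p3} the KKT equations reduce the required size from infinite to polynomial.

We recall the relaxations of \cite{NDP}. Introduce multipliers $\lambda=(\lambda_1,\dots,\lambda_m)$ as new variables, with no sign condition, and put
\[
F_i(x,\lambda)=\frac{\partial f}{\partial x_i}-\sum_{j=1}^m\lambda_j\frac{\partial c_j}{\partial x_i},\qquad i=1,\dots,n .
\]
The KKT system consists of \eqref{p3} and the equations
\begin{equation}\label{kkt}
F_i=0\ \ (1\le i\le n),\qquad c_j=0\ \ (j\in E),\qquad \lambda_jc_j=0\ \ (j\notin E).
\end{equation}
The truncated KKT ideal $I_{N,KKT}\subset\R[x,\lambda]$ is the linear span of the multiples of the polynomials in \eqref{kkt} that have degree at most $N$. The truncated linear cone is
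\[
M_{N,KKT}=\Big\{\sigma_0+\sum_{j\notin E}\sigma_jc_j\ \Big|\ \sigma_j\text{ SOS},\ \deg\sigma_0,\ \deg(\sigma_jc_j)\le N\Big\}+I_{N,KKT}.
\]
The relaxation of degree $N$ is the semidefinite program
\begin{equation}\label{rlx}
f_N^*=\sup\{\gamma\in\R:\ f-\gamma\in M_{N,KKT}\}.
\end{equation}

Let $\tilde c_j(x_0,x)=x_0^2c_j(x/x_0)$. We call the constraints \emph{regular} if, at every nonzero point $(x_0,x)\in\C^{n+1}$, the vectors $\nabla_x\tilde c_j$ belonging to those $j$ with $\tilde c_j(x_0,x)=0$ are linearly independent. This is the usual constraint qualification, required also at complex points and at infinity. By Bertini's theorem it holds outside a proper algebraic set of constraints.

We prove two theorems.
\begin{itemize}
\item Suppose the constraints are regular and $A_1$ is negative definite. If $m\le2$, then $f^*_{6m+3}=f^*$ for \emph{every} quadratic $f$. For any $m$, the same equality holds whenever $A_0$ lies outside a proper algebraic set (Theorem~\ref{exact}).
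\item If $n\ge5$ and $\cF$ is the intersection of two general ellipsoids whose boundaries meet, then \emph{no} semidefinite relaxation with a feasible region independent of $f$ is exact for all quadratic $f$. The same is true for a wide class of sets with more constraints (Theorem~\ref{noshadow} and Corollary~\ref{generic}).
\end{itemize}

The first theorem rests on the fact that multiplication by a Lagrange multiplier does not raise the degree modulo the KKT ideal. This sharpens the multiplier expressions of Nie \cite{Nie19}, whose matrix we use. The multipliers then act as commuting symmetric operators, as the variables do in the flat extension theorem of Curto and Fialkow \cite{CF}, but the KKT system may have infinitely many solutions. The part of the theorem concerning generic $A_0$ is close to two earlier works: Faug\`ere, Safey El Din and Spaenlehauer \cite{FSS} bounded the regularity of generic critical point ideals of quadrics independently of $n$, and Hua and Qu \cite{HQ} bounded the degree of relaxations over finite varieties.

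The second theorem uses Scheiderer's method \cite{Sch} of rescaling at a general point; see also \cite{Faw,BKT}. Those works treat forms of higher degree, separable states and copositive matrices. What is new here is a nonnegative quartic, not SOS, that is produced by rescaling along only two quadrics, one of them an ellipsoid.

Throughout, $\cP_k$ is the space of polynomials of degree at most $k$ in $x$ alone, and $I_N$ abbreviates $I_{N,KKT}$. Section~2 collects the tools we need. Section~3 reduces membership in $M_{N,KKT}$ to a question about one multiplier vector at a time. Section~4 proves exactness of the lower bounds. Section~5 treats relaxations that do not depend on the objective, and Section~6 concludes.

\section{Preliminaries}

We need one result from commutative algebra.

\begin{thm}[Buchsbaum--Rim]\label{BR}
Let $\Phi$ be an $m\times(n+m)$ matrix over $S=\R[x_0,\dots,x_n]$ whose $i$-th column consists of forms of degree $d_i\ge1$. Suppose $\Phi$ has rank $m$ at every nonzero point of $\C^{n+1}$. If $D\ge\sum_id_i-n$, then every vector of $m$ forms of degree $D$ is a combination of the columns of $\Phi$, the $i$-th coefficient being a form of degree $D-d_i$.
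\end{thm}

Indeed, the maximal minors of $\Phi$ generate an ideal of depth $n+1$. So the Buchsbaum--Rim complex is a graded free resolution of the cokernel of $\Phi:\bigoplus_iS(-d_i)\to S^m$ \cite[Theorem A2.10]{Eis}. The largest degree of a generator in this complex is $\sum_id_i$. The cokernel has finite length, so its Hilbert series is a polynomial, of degree at most $\sum_id_i-(n+1)$.

The case $m=1$ is Macaulay's theorem. It has the following consequence.

\begin{cor}\label{Mac}
Suppose some real linear forms and at most $m$ real quadratic forms have no common zero in $\C^n\setminus\{0\}$. Then the ideal they generate contains all forms of degree $m+1$.
\end{cor}

\begin{proof}
Modulo the linear forms, $\rho\le m$ variables remain. If $\rho>0$, then $\rho$ general linear combinations of the quadratic forms have no nonzero common zero. By Theorem~\ref{BR} they generate all forms of degree at least $\rho+1$.
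\end{proof}

A \emph{spectrahedral shadow} is a set $\{\xi:\ W(\xi,\eta)\succeq0\text{ for some }\eta\}$, where $W$ is an affine function with values in the symmetric matrices. Its intersection with an affine subspace is again a spectrahedral shadow. For a compact semialgebraic set $X\subset\R^n$ put
\[
\cC(X)=\operatorname{conv}\{(x,xx^T):x\in X\}.
\]
Quadratic polynomials in $x$ are the same thing as affine functions of $(x,xx^T)$. The next lemma is a form of the factorization theorems in \cite{GPT,Sch}. We include its short proof.

\begin{lemma}\label{factor}
If $\cC(X)$ is a spectrahedral shadow, then there is a finite-dimensional space $U$ of semialgebraic functions on $X$ such that every $f\in\cP_2$ that is nonnegative on $X$ is, on $X$, a sum of squares of elements of $U$.
\end{lemma}

\begin{proof}
Let $W(\xi,\eta)\succeq0$ describe $\cC(X)$. Restrict $(\xi,\eta)$ to the affine hull of the solution set and remove the common kernel of the matrices $W$. Then $W\succ0$ at some point. By semidefinite duality, an affine function of $\xi$ that is nonnegative on $\cC(X)$ equals $\operatorname{tr}(BW)+\beta$ on this affine hull, with $B\succeq0$ and $\beta\ge0$. Choose a semialgebraic map $\eta(x)$ with $W((x,xx^T),\eta(x))\succeq0$ on $X$, and let $R(x)$ be the positive semidefinite square root of this matrix. Then $f(x)=\|B^{1/2}R(x)\|_F^2+\beta$ on $X$. Let $U$ be the span of $1$ and the entries of $R$.
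\end{proof}

We also use the fact that a semialgebraic function on a semialgebraic analytic manifold is analytic on a dense open subset \cite{BCR}.

\section{Representations in $M_{N,KKT}$}

In this section the constraints are regular, $A_1$ is negative definite, and $f\in\cP_2$ is arbitrary. We fix
\[
r=2m,\qquad k=3m+1,\qquad N=2k+1=6m+3 .
\]
For a real vector $\nu\in\R^m$ let $J(\nu)=E\cup\{j:\nu_j\ne0\}$. The KKT points with multiplier $\nu$ form the set
\[
Y_\nu=\{y\in\cF:\ F_i(y,\nu)=0\text{ for all }i,\ \ c_j(y)=0\text{ for }j\in J(\nu)\}.
\]
A \emph{$\nu$-functional} is a linear map $\ell:\cP_{2m+2}\to\R$ with $\ell(1)=1$ such that
\begin{align}
\ell(p^2)&\ge0 &&(p\in\cP_{m+1}), \label{f1}\\
\ell(c_jp^2)&\ge0 &&(p\in\cP_{m},\ 1\le j\le m), \label{f2}\\
\ell\big(qF_i(x,\nu)\big)&=0 &&(q\in\cP_{2m+1},\ 1\le i\le n), \label{f3}\\
\ell(qc_j)&=0 &&(q\in\cP_{2m},\ j\in J(\nu)). \label{f4}
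\end{align}
Evaluation at a point of $Y_\nu$ is an example.

\begin{thm}\label{repr}
Assume $Y_\nu\ne\emptyset$ for every $\nu\in\R^m$ that admits a $\nu$-functional. Then $f-\gamma\in M_{N,KKT}$ for every $\gamma<f^*$.
\end{thm}

The proof needs two lemmas.

\begin{lemma}\label{flat}
There are linear maps $T_1,\dots,T_m:\cP_r\to\cP_r$ such that
\[
\lambda_jp-T_jp\in I_{r+1}\qquad\text{for all }p\in\cP_r .
\]
\end{lemma}

\begin{proof}
Let $\Phi$ be the $m\times(n+m)$ matrix whose $j$-th row is
\[
\Big(\frac{\partial\tilde c_j}{\partial x_1},\dots,\frac{\partial\tilde c_j}{\partial x_n},\ 0,\dots,0,\tilde c_j,0,\dots,0\Big),
\]
with $\tilde c_j$ in position $n+j$. A linear relation among the rows at a point can involve only rows with $\tilde c_j=0$ there. So regularity says that $\Phi$ has rank $m$ at every nonzero complex point. The column degrees add up to $n+2m$, and hence Theorem~\ref{BR} applies with $D=2m=r$.

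Apply it to the vector whose $j$-th entry is $x_0^rp(x/x_0)$ and whose other entries are zero. Set $x_0=1$ and take the inner product with $\lambda$. This gives $\varphi_i\in\cP_{r-1}$ and $\psi_l\in\cP_{r-2}$, which we may choose to depend linearly on $p$, such that
\[
\lambda_jp=\sum_{i=1}^n\varphi_i\sum_{l=1}^m\lambda_l\frac{\partial c_l}{\partial x_i}+\sum_{l=1}^m\psi_l\lambda_lc_l
=\sum_{i=1}^n\varphi_i\frac{\partial f}{\partial x_i}-\sum_{i=1}^n\varphi_iF_i+\sum_{l=1}^m\psi_l\lambda_lc_l .
\]
The last two sums lie in $I_{r+1}$. Since $f$ is quadratic, $T_jp=\sum_i\varphi_i\,\partial f/\partial x_i$ lies in $\cP_r$.
\end{proof}

\begin{lemma}\label{value}
If $\ell$ is a $\nu$-functional and $y\in Y_\nu$, then $\ell(f)=f(y)\ge f^*$.
\end{lemma}

\begin{proof}
The quadratic $g=f-\sum_j\nu_jc_j$ has partial derivatives $F_i(x,\nu)$, and these vanish at $y$. Therefore
\[
g(x)=g(y)+\frac12\sum_i(x_i-y_i)F_i(x,\nu).
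\]
By \eqref{f4} and \eqref{f3}, $\ell(f)=\ell(g)=g(y)=f(y)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{repr}]
Let $K\subset M_{N,KKT}$ be the cone of all polynomials $\sigma_0+\sum_{j\notin E}\sigma_jc_j+q$, where $q\in I_N$, the $\sigma_j$ are SOS in $x$ alone, and $\sigma_0,\sigma_jc_j\in\cP_{2k}$. It lies in the space $V=\cP_{2k}+I_N$.

Since $A_1\prec0$, there are $a,R>0$ such that the quadratic $R-\|x\|^2-ac_1$ is nonnegative, hence SOS. Consequently
\begin{equation}\label{ball}
(R-x_i^2)p^2\in K\qquad(p\in\cP_{k-1}).
\end{equation}
By induction, $R^{|\alpha|}-x^{2\alpha}\in K$ for $|\alpha|\le k$. Also $x^{2\alpha}+x^{2\beta}\pm2x^{\alpha+\beta}\in K$ for $|\alpha|,|\beta|\le k$. It follows that $1$ is an interior point of $K$ in $V$.

Suppose $f-\gamma\notin K$. Then there is a linear functional $L$ on $V$ with
\[
L\ge0\text{ on }K,\qquad L(1)=1,\qquad L(f)\le\gamma .
\]
It vanishes on $I_N$. Extend it linearly, in any way, to $\R[x,\lambda]$. We will show that $L(f)\ge f^*$, which proves the theorem.

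Call $p\in\cP_k$ \emph{null} if $L(p^2)=0$. By the Cauchy--Schwarz inequality, a null $p$ satisfies $L(pq)=0$ for all $q\in\cP_k$. By \eqref{ball}, if $p\in\cP_{k-1}$ is null, so is $x_ip$. Every monomial of degree at most $2k-r$ is a product of monomials of degrees at most $k-r$ and at most $k$. Hence
\begin{equation}\label{null}
L(pq)=0\qquad\text{for null }p\in\cP_r\text{ and all }q\in\cP_{2k-r}.
\end{equation}

Let $H$ be the quotient of $\cP_r$ by its null elements, with inner product $\langle p,q\rangle=L(pq)$. Since $2r+2\le N$, Lemma~\ref{flat} gives
\[
\langle T_jp,q\rangle=L(\lambda_jpq),\qquad
\langle T_ip,T_jq\rangle=L(\lambda_i\lambda_jpq)\qquad(p,q\in\cP_r).
\]
The first identity shows that $T_j$ is symmetric, and so induces a symmetric operator on $H$. The second shows that these operators commute. Decompose the class of $1$ into joint eigenvectors, and choose representatives with
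\[
1=\sum_\nu e_\nu,\qquad e_\nu\in\cP_r .
\]
Here $\nu$ runs over finitely many distinct points of $\R^m$, no $e_\nu$ is null, and each $T_je_\nu-\nu_je_\nu$ is null. For $q\in\cP_{2k-r}$ we have $(\lambda_je_\nu-T_je_\nu)q\in I_{2k+1}=I_N$. Together with \eqref{null}, this yields
\begin{equation}\label{eig}
L\big((\lambda_j-\nu_j)\,e_\nu\,q\big)=0\qquad(q\in\cP_{2k-r}).
\end{equation}

Note that $2k-2r=2m+2$. Let $q\in\cP_{2m+2}$ and $\nu\ne\nu'$. Apply \eqref{eig} to $e_\nu$ with the polynomial $e_{\nu'}q$, and to $e_{\nu'}$ with $e_\nu q$. Subtraction gives $(\nu_j-\nu'_j)L(e_\nu e_{\nu'}q)=0$ for all $j$. So $L(e_\nu e_{\nu'}q)=0$, and
\begin{equation}\label{dec}
L(q)=\sum_\nu L(e_\nu^2)\,\ell_\nu(q),\qquad\text{where }\ \ell_\nu(q)=\frac{L(e_\nu^2q)}{L(e_\nu^2)} .
\end{equation}
The weights $L(e_\nu^2)$ are positive and add up to $1$.

We claim that $\ell_\nu$ is a $\nu$-functional. Conditions \eqref{f1} and \eqref{f2} hold because $L\ge0$ on $K$. Let $G(x,\lambda)$ be one of the polynomials in \eqref{kkt}, and let $q\in\R[x]$ have degree at most $2m+1$ if $G=F_i$, and at most $2m$ otherwise. Then $e_\nu^2qG\in I_N$. Since $G$ is affine in $\lambda$,
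\[
e_\nu^2q\,\big(G(x,\lambda)-G(x,\nu)\big)=\sum_j(\lambda_j-\nu_j)\,e_\nu\cdot\Big(e_\nu q\frac{\partial G}{\partial\lambda_j}\Big),
\]
and each polynomial in large parentheses lies in $\cP_{2k-r}$. By \eqref{eig}, $\ell_\nu(qG(x,\nu))=0$. This proves \eqref{f3} and \eqref{f4}.

By hypothesis each $Y_\nu$ occurring in \eqref{dec} is nonempty. Lemma~\ref{value} gives $\ell_\nu(f)\ge f^*$ for each of them, so $L(f)\ge f^*$.
\end{proof}

\section{Exactness of the Lower Bounds}

We call $A_0$ \emph{nondegenerate} if there are no $\nu\in\R^m$ and $x\in\C^n\setminus\{0\}$ with
\begin{equation}\label{inf}
A_0x=\sum_j\nu_jA_jx,\qquad x^TA_jx=0\quad(j\in J(\nu)).
\end{equation}
This condition does not involve the linear part of $f$.

\begin{thm}\label{exact}
Assume the constraints are regular and $A_1$ is negative definite. Then
\[
f^*_N=f^*\qquad\text{for all }N\ge6m+3
\]
in each of the following cases.
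\begin{enumerate}
\item[(a)] $m\le2$, and $f\in\cP_2$ is arbitrary.
\item[(b)] $m$ is arbitrary, and $A_0$ is nondegenerate.
\end{enumerate}
The degenerate matrices $A_0$ lie in a proper algebraic subset of the symmetric matrices.
\end{thm}

\begin{proof}
The set $\cF$ is compact, so a minimizer exists. By regularity it satisfies \eqref{kkt} with some real multipliers. Evaluating there gives $f^*_N\le f^*$ for all $N$. By Theorem~\ref{repr}, it remains to show that $Y_\nu\ne\emptyset$ whenever a $\nu$-functional $\ell$ exists. Write $J=J(\nu)$ and
\[
\Lambda=\{y\in\R^n:F_i(y,\nu)=0\text{ for all }i\}.
\]
This is an affine subspace.

\smallskip
(a) Let $Z=\{y\in\Lambda:c_1(y)=0\}$ if $1\in J$, and $Z=\{y\in\Lambda:c_1(y)\ge0\}$ otherwise. We first show that on $\cP_2$ the functional $\ell$ is a convex combination of evaluations at points of $Z$. We use the rank-one decomposition of \cite{SZ}.

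Let $B$ be the positive semidefinite matrix obtained by applying $\ell$ to the entries of $(1,x)(1,x)^T$, and let $Q_1$ be the matrix of $\tilde c_1$. Write $B=WW^T$, where $W$ has independent columns. A real symmetric matrix is orthogonally similar to one with constant diagonal, so we may assume that $W^TQ_1W$ has constant diagonal. Its trace is $\ell(c_1)$, which is nonnegative, and zero if $1\in J$. So every column $w=(w_0,w')$ of $W$ has $\tilde c_1(w)\ge0$, with equality if $1\in J$. As $A_1\prec0$, this forces $w_0\ne0$. By \eqref{f3}, the coefficient vector of each $F_i(x,\nu)$ lies in the kernel of $B$, so $w'/w_0\in\Lambda$. The points $w'/w_0\in Z$, with weights $w_0^2$, give the required convex combination.

If $m=1$, then $Y_\nu=Z$ and we are done. Let $m=2$. If $2\notin J$, then $\ell(c_2)\ge0$, so some $y\in Z$ has $c_2(y)\ge0$, and this $y$ lies in $Y_\nu$. If $2\in J$, then $\ell(c_2)=0$, so $c_2$ takes both a nonnegative and a nonpositive value on $Z$. When $Z$ is connected, $c_2$ therefore has a zero on $Z$, and this zero lies in $Y_\nu$.

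The set $Z$ is a point, a solid ellipsoid in $\Lambda$, or the boundary of one. It is disconnected only if $1\in J$, $\Lambda$ is a line, and $Z$ has two points. In that case, divide $c_2^2$ by $c_1$ on $\Lambda$, and let $u\in\cP_1$ represent the remainder. Then $u=c_2^2$ on $Z$, and $\ell(u)=\ell(c_2^2)=0$ by \eqref{f3} and \eqref{f4}. Since $\ell(u)$ is a convex combination of values of $c_2^2$ on $Z$, again $c_2$ has a zero on $Z$.

\smallskip
(b) By nondegeneracy, the linear forms $(A_0-\sum_j\nu_jA_j)x$ and the quadratic forms $x^TA_jx$, $j\in J$, have no nonzero common complex zero. Up to a constant factor, they are the degree one parts of the $F_i(x,\nu)$ and the degree two parts of the $c_j$. By Corollary~\ref{Mac}, every element of $\cP_{m+1}$ differs from an element of $\cP_m$ by a sum of terms $qF_i(x,\nu)$ with $q\in\cP_m$ and $qc_j$ with $q\in\cP_{m-1}$, $j\in J$. By \eqref{f3} and \eqref{f4}, such a sum is null for the semidefinite form $\ell(pq)$ on $\cP_{m+1}$.

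Let $H'$ be the quotient of $\cP_{m+1}$ by the null elements of this form. We have just seen that $\cP_m$ maps onto $H'$. For $p,q\in\cP_m$,
\[
\langle x_ap,q\rangle=\langle p,x_aq\rangle,\qquad \langle x_ap,x_bq\rangle=\langle x_bp,x_aq\rangle .
\]
So multiplication by $x_1,\dots,x_n$ defines commuting symmetric operators on $H'$. Let $p\in\cP_m$ represent a joint eigenvector of norm one, with eigenvalues $y\in\R^n$. Then $\ell(gp^2)=g(y)$ for all $g\in\cP_2$. Conditions \eqref{f2}--\eqref{f4} now say that $y\in Y_\nu$.

\smallskip
For the last assertion, fix $J\subset\{1,\dots,m\}$. By regularity, the equations $x^TA_jx=0$, $j\in J$, define a subvariety of $\mathbb{P}^{n-1}(\C)$ that is empty or has dimension $n-1-|J|$. So the pairs $(x,\nu)$, with $x$ in this variety and $\nu\in\C^J$, form a variety of dimension at most $n-1$. Each pair imposes $n$ independent linear conditions on $A_0$ in \eqref{inf}. Hence the matrices satisfying these conditions for some pair have positive codimension.
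\end{proof}

\noindent{\it Remarks.}
(1) For fixed $m$, the program \eqref{rlx} with $N=6m+3$ has size $n^{O(m)}$, and its data are affine functions of the coefficients of $f$ and the $c_j$. The proof uses only the linear cone, with SOS multipliers in $x$ alone.

(2) In part (a), the KKT ideal need not be radical or zero-dimensional, and there may be infinitely many minimizers.

(3) If the constraints are regular and $\cF$ is unbounded, but the minimum is attained, one can append a large general ellipsoid as a further constraint and then apply the theorem.

\begin{exm}\label{ex}
For $n\ge3$ consider the two-trust-region problem with
\[
c_1=2x_1-\sum_{i=1}^nx_i^2\ge0,\qquad c_2=2x_2-\sum_{i=1}^n i\,x_i^2\ge0 .
\]
Let $Q_j$ be the matrix of $\tilde c_j$. All of $Q_1,Q_2,A_1,A_2$ are nonsingular. The polynomials
\[
\det(Q_2-\mu Q_1)=-(\mu^3-2\mu^2+\mu-1)\prod_{i=3}^n(\mu-i),\qquad
\det(A_2-\mu A_1)=\prod_{i=1}^n(\mu-i)
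\]
have simple roots. A common zero of $\tilde c_1,\tilde c_2$ with dependent gradients $\nabla_x\tilde c_j$ would give a multiple root of the first polynomial if $x_0\ne0$, and of the second if $x_0=0$. So the constraints are regular, and $f^*_{15}=f^*$ for every quadratic $f$ and every $n\ge3$.
\end{exm}

\section{Relaxations That Do Not Depend on the Objective}

The equations $F_i=0$ involve $f$. The usual relaxations of \eqref{p1}--\eqref{p3} instead minimize the linearization of $f$ over a fixed spectrahedral shadow $\cS\supset\cC(\cF)$. The basic semidefinite relaxation, those of \cite{BA,Ans}, and every level of Lasserre's moment hierarchy have this form, with or without products of constraints.

Let $\cF$ be compact. If $\cS\ne\cC(\cF)$, then a point of $\cS$ can be strictly separated from $\cC(\cF)$. The relaxation then has a gap for a nonempty open set of objectives. So an exact relaxation of this form exists if and only if $\cC(\cF)$ is a spectrahedral shadow. The next theorem does not assume regularity.

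\begin{thm}\label{noshadow}
Let $\cF$ be compact and $x^0\in\cF$. Assume that the gradients of the constraints active at $x^0$ are linearly independent, and that their orthogonal complement $T$ has dimension at least three. Assume also that two linear combinations of the active constraints have Hessians $P\succ0$ and $P'$ such that
\begin{equation}\label{rank}
\operatorname{rank}\,(P'-\mu P)|_T\ge2\qquad\text{for all }\mu\in\R .
\end{equation}
Then $\cC(\cF)$ is not a spectrahedral shadow.
\end{thm}

The obstruction is the following quartic. It comes from two tangent ellipses. That singular real curves carry nonnegative functions which are not SOS is well known; see \cite{Pla}.

\begin{lemma}\label{quartic}
Let $Q$ be a positive definite quadratic form on $\R^3$. There are $\eta,C,\kappa>0$ such that
\[
G(y)=y_1+\eta+C\big[(y_1y_2)^2+(Q(y)-y_1-y_2)^2\big]
\]
satisfies $G(y)\ge\kappa(1+\|y\|^4)$ on $\R^3$ and is not a sum of squares of polynomials.
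\end{lemma}

\begin{proof}
The expression in brackets vanishes exactly on $\Gamma=\Gamma_1\cup\Gamma_2$, where
\[
\Gamma_1=\{y_1=0,\ Q(y)=y_2\},\qquad \Gamma_2=\{y_2=0,\ Q(y)=y_1\}.
\]
These are ellipses, both tangent to the $y_3$-axis at the origin, and $y_1\ge0$ on $\Gamma$. The expression in brackets has a positive definite leading form. By compactness, for each $\eta>0$ the stated lower bound holds for some $C$ and $\kappa$.

Suppose the resulting $G$ were SOS for a sequence $\eta\to0$. Each such $G$ is a sum of ten squares of quadratics, so $y_1+\eta=\sum_{i=1}^{10}p_{i,\eta}^2$ on $\Gamma$. The restrictions $p_{i,\eta}|_\Gamma$ are uniformly bounded and lie in a finite-dimensional space. Passing to a subsequence, we get quadratics $p_i$ with
\[
y_1=\sum_ip_i^2\qquad\text{on }\Gamma .
\]
Each $p_i$ vanishes on $\Gamma_1$. Hence $p_i$ and $\partial p_i/\partial y_3$ vanish at the origin. Near the origin, $\Gamma_2$ is given by $y_2=0$ and $y_1=Q(0,0,1)y_3^2+O(y_3^3)$. So $p_i=O(y_3^2)$ on $\Gamma_2$, and therefore $y_1=O(y_3^4)$ there. This contradicts $Q(0,0,1)>0$.
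\end{proof}

\begin{proof}[Proof of Theorem~\ref{noshadow}]
Suppose that $\cC(\cF)$ is a spectrahedral shadow.

\smallskip
\emph{Step 1: a three-dimensional face.}
There is a three-dimensional subspace $T'\subset T$ on which $P'$ has three distinct eigenvalues relative to $P$. This is clear if $P'$ has at least three distinct eigenvalues on $T$. Otherwise, by \eqref{rank}, it has exactly two, each of multiplicity at least two. Take $P$-orthonormal eigenvectors $v_1,v_1'$ for the first and $v_2,v_2'$ for the second. Then $T'=\operatorname{span}(v_1,v_2,v_1'+v_2')$ works.

Choose affine functions $l_1,\dots,l_{\dim T-3}$ vanishing at $x^0$ whose linear parts cut out $T'$ in $T$. Let $X$ be the set of points of $\cF$ where these functions and all constraints active at $x^0$ vanish. Near $x^0$, the set $X$ is a three-dimensional analytic manifold, with tangent space $T'$ at $x^0$. The sum of the active constraints and the $l_i^2$ is a quadratic that is nonnegative on $\cF$, with zero set $X$. So $\cC(X)$ is the intersection of $\cC(\cF)$ with a hyperplane, and is a spectrahedral shadow. Let $U$ be the space given by Lemma~\ref{factor} for $X$.

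Having distinct eigenvalues on the tangent space is an open condition. We may therefore move $x^0$ slightly along $X$, so that all functions in $U$ are analytic near $x^0$. We still write $T'$ for the tangent space there, and we translate $x^0$ to the origin.

\smallskip
\emph{Step 2: a family of nonnegative quadratics.}
Let $\mu$ be the middle eigenvalue of $P'$ on $T'$. The combinations of constraints with Hessians $P$ and $P'-\mu P$ vanish on $X$. Write them as $q_1-z_1$ and $q_2-z_2$, with quadratic forms $q_1,q_2$ and linear forms $z_1,z_2$. Then $q_1$ is positive definite on $\R^n$, while $q_2|_{T'}$ is indefinite of rank two. Choose linear forms $y_1,y_2,y_3$ on $\R^n$ that are coordinates on $T'$ and satisfy $q_2|_{T'}=y_1y_2$. Write $q_1|_{T'}=Q(y)$.

The $y_i$ are also analytic coordinates on $X$ near the origin. Let $x=\psi(y)$ be the corresponding parametrization. Since $z_i=q_i$ on $X$,
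\begin{equation}\label{taylor}
z_1(\psi(y))=Q(y)+O(\|y\|^3),\qquad z_2(\psi(y))=y_1y_2+O(\|y\|^3).
\end{equation}
Take $G,\eta,C,\kappa$ from Lemma~\ref{quartic}. For $\tau>0$ define
\[
f_\tau=\tau^3y_1+\eta\tau^4+C\big[z_2^2+(z_1-\tau y_1-\tau y_2)^2\big].
\]
This is a quadratic polynomial in $x$. By \eqref{taylor},
\begin{equation}\label{scale}
f_\tau(\psi(y))=\tau^4G(y/\tau)+O\big(\|y\|^4(\tau+\|y\|)\big),
\end{equation}
uniformly for small $y$ and $\tau$. The main term is at least $\kappa(\tau^4+\|y\|^4)$. So there is $\delta>0$ such that $f_\tau(\psi(y))\ge0$ whenever $\|y\|<\delta$ and $\tau<\delta$.

The remaining part of $X$ is compact and avoids the origin. On it, $z_1=q_1$ is bounded below by a positive constant, and $f_\tau\to C(z_1^2+z_2^2)$ uniformly as $\tau\to0$. Thus $f_\tau\ge0$ on all of $X$ for small $\tau$. By Lemma~\ref{factor}, $f_\tau$ is a sum of squares of elements of $U$.

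\smallskip
\emph{Step 3: the limit.}
The germs $u\circ\psi$, $u\in U$, form a finite-dimensional space of analytic germs at $0\in\R^3$. Choose a basis $u_1,\dots,u_s$ adapted to the filtration by order of vanishing. Then the lowest homogeneous parts $\bar u_1,\dots,\bar u_s$, of degrees $o_1,\dots,o_s$, are linearly independent. On the unit ball, the vector $u^\tau$ with entries $\tau^{-o_i}u_i(\tau y)$ converges uniformly to $\bar u$.

For small $\tau$, Step 2 gives matrices $B_\tau\succeq0$ with
\[
\tau^{-4}f_\tau(\psi(\tau y))=u^\tau(y)^TB_\tau\,u^\tau(y)\qquad(\|y\|\le1).
\]
By \eqref{scale}, the left side converges uniformly to $G$. Integrate over the unit ball. The matrices $\int u^\tau(u^\tau)^T$ converge to the positive definite matrix $\int\bar u\bar u^T$, so the $B_\tau$ are bounded. A limit point $B\succeq0$ satisfies $G=\bar u^TB\bar u$ on the ball, hence identically. This makes $G$ a sum of squares of polynomials, contrary to Lemma~\ref{quartic}.
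\end{proof}

\begin{cor}\label{generic}
Let $n\ge5$. Outside a proper algebraic set of constraints, the following holds. If $A_1\prec0$ and $\cF$ has a point at which $c_1$ and between $1$ and $n-4$ other constraints are active, then $\cC(\cF)$ is not a spectrahedral shadow.

In particular, consider two general ellipsoids in $\R^n$ whose boundaries meet. Every relaxation over a fixed spectrahedral shadow has a gap for an open set of quadratic objectives, while $f^*_{15}=f^*$ for all of them.
\end{cor}

\begin{proof}
Fix an index set $J$ with $2\le|J|\le n-3$ that contains $1$ and, say, $2$. Consider the complex tuples $(c_1,\dots,c_m,x)$ such that the $c_j$, $j\in J$, vanish at $x$ and have independent gradients there. They form an irreducible variety, whose dimension exceeds that of the space of constraints by $n-|J|$.

Call a tuple \emph{bad} if some nontrivial combination of $A_1$ and $A_2$ has rank at most one on the common kernel $T$ of these gradients. This is a closed condition. It fails for some tuples, because $\dim T\ge3$ and the Hessians can be chosen independently of the values and gradients at $x$. So for general constraints, and for all such $J$, the bad points $x$ form a set of dimension less than $n-|J|$.

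General constraints are also regular. If $J$ is the active set at a point of $\cF$, then the nearby feasible points with the same active set form a real manifold of dimension $n-|J|$. One of them is not bad, and Theorem~\ref{noshadow} applies there. The last assertion follows by combining this with Theorem~\ref{exact}(a).
\end{proof}

\begin{exm}
In Example~\ref{ex}, let $n\ge5$ and $x^0=0$. Then $T=\{x_1=x_2=0\}$, and the eigenvalues of $A_2$ relative to $A_1$ on $T$ are $3,4,\dots,n$. So \eqref{rank} holds. This explicit pair of ellipsoids has no exact relaxation over a fixed spectrahedral shadow, although its KKT relaxation of degree $15$ is always exact.
\end{exm}

\begin{exm}
Let $\cF\subset\R^6$ be the product of two unit balls of $\R^3$. Where both constraints are active, $T$ has dimension four. Take $P$ from $-c_1-c_2$ and $P'$ from $-c_1$. The eigenvalues on $T$ are $0,0,1,1$, so $\cC(\cF)$ is not a spectrahedral shadow.

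For the intersection of two Euclidean balls, on the other hand, the Hessians are proportional and \eqref{rank} fails. This agrees with the exact relaxation in \cite{KOY}.
\end{exm}

\section{Conclusions}

For quadratic programs with regular constraints, the KKT relaxation of \cite{NDP} becomes exact at a degree that is linear in the number of constraints and independent of the dimension. This holds for all objectives when there are two constraints, and for all objectives with nondegenerate Hessian in general. For two general ellipsoids in dimension at least five whose boundaries meet, no semidefinite constraints that ignore the objective achieve exactness, at any size.

Three questions remain. We have not treated irregular constraints. We do not know whether $\cC(\cF)$ is always a spectrahedral shadow for two ellipsoids in dimension three or four. Finally, for $m\ge3$ we have not covered degenerate Hessians. By the argument of Section~3, it would be enough to show that an infeasible system of $m$ quadratic constraints, one of them an ellipsoid, always has a refutation in the linear cone whose degree depends only on $m$.

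\end{document}
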